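\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title{Faster Sublinear Algorithms for Planted Clique\\ and a Threshold at $\sqrt{n\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique of size $k$ is planted in $G(n,\frac12)$. Mardia, Asi and Chandrasekher recover it in time $\widetilde O((n/k)^3+n)$ when $k$ exceeds a large multiple of $\sqrt{n\log n}$, and in time roughly $n^2e^{-k^2/24n}$ when $\omega(\sqrt n)=k=o(\sqrt{n\log n})$. They ask whether the change at $\sqrt{n\log n}$ is a true threshold.

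For every $k\ge C\sqrt n$ we recover the clique in time
\[
O\big(n^2e^{-k^2/n}+(n/k)^3+n+k\log n\big).
\]
For every fixed $c>0$ and $k\ge c\sqrt{n\log n}$, we also give a polynomial time algorithm that makes only $O(n^{3/2})$ queries.

In contrast, for $k=o(\sqrt{n\log n})$ we prove that algorithms of degree $O(\log n)$ need $n^{2-o(1)}$ queries. If their monomials have bounded treewidth, they need $\widetilde\Omega(n^2e^{-O(k^2/n)})$ queries, which matches the form of our running time. These lower bounds use no conjecture, and they allow the queries to be chosen adaptively with unlimited computation. This answers the threshold question in the low-degree framework.
\end{abstract}

\section{Introduction}

A planted clique of size $k\ge C\sqrt n$ can be found in time linear in the size of the adjacency matrix \cite{FR10,DGP14}. Mardia, Asi and Chandrasekher \cite{MAC20} showed that for larger cliques most of the matrix can be left unread. Throughout we write
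\[
p=k/n,\qquad \lambda=k^2/n.
\]
Their running times are $O(p^{-3}\log^3n+n\log n)$ for $k\ge 8\sqrt{n\log_2 n}$, and $O(n^2e^{-\lambda/24}/\lambda)$ for $\omega(1)=\lambda=o(\log n)$. The first is $\widetilde O(n^{3/2})$ and the second is $n^{2-o(1)}$. This leaves two questions.
\begin{enumerate}
\item \emph{How much can these running times be improved, and what happens between the two ranges?}
\item \emph{Must the cost really jump from $n^{3/2}$ to $n^{2-o(1)}$ as $k$ drops below $\sqrt{n\log n}$?}
\end{enumerate}
The second is the first open problem in both \cite{MAC20} and \cite{MVW24}.

\subsection{Our Contribution}

\textbf{Algorithms:}

Our main algorithmic result is one bound for the whole range of $k$.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $C$ with the following property. For $C\sqrt n\le k\le n$, the planted clique can be recovered with probability at least $1-\eta$ in time
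\[
O\big(n^2e^{-k^2/n}+(n/k)^3+n+k\log n\big).
\]
\end{theorem}

For small cliques, the factor saved over linear time grows from $\lambda e^{\lambda/24}$ to $e^\lambda$. For $\sqrt{(\frac12+\epsilon)n\ln n}\le k\le n/\log n$, the time is $O((n/k)^3+n)$ with no logarithmic factor. By the $\Omega(n)$ query bound of \cite{RS20}, this is optimal up to a constant when $n^{2/3}\le k\le n/\log n$.

We can say more when $k$ is a small multiple of $\sqrt{n\log n}$.

\begin{theorem}\label{thm:window}
Fix $c\in(0,\frac12]$ and $\eta>0$. The planted clique can be recovered with probability at least $1-\eta$ within each of the following bounds.
\begin{enumerate}
\item[(a)] If $k\ge\sqrt{cn\ln n}$: polynomial time and $O((n/k)^3+n+k\log n)$ queries.
\item[(b)] If $k=(1+o(1))\sqrt{cn\ln n}$: time $O(n^{1+\sigma+\epsilon})$, for any fixed $\epsilon>0$ and $x\in[0,1)$, where
\[
\sigma=\max\Big\{\frac{1+x^2}{2},\ \max_{i=2,3,\dots}\Big[i\Big(\frac{1-c}{2}-x\sqrt c\Big)-(2^i-i-2)\frac c2\Big]\Big\}.
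\]
\end{enumerate}
\end{theorem}

For example, (b) gives time $O(n^{1.53})$ at $c=\frac14$, using $x=0.225$. It gives time $O(n^{1.67})$ at $c=\frac1{10}$, using $x=0.57$.

\textbf{Impossibility Results:}

The computational lower bounds of \cite{MAC20,MVW24} apply to non-adaptive algorithms and do not exceed $n^{3/2}$. We consider adaptive algorithms whose expected output, over their own coins, is a low-degree polynomial in the adjacency matrix (Definition~\ref{def:ld}). Theorem~\ref{thm:lower} gives the following bounds, already for detection.
\begin{itemize}
\item If $k=o(\sqrt{n\log n})$, algorithms of degree $O(\log n)$ need $n^{2-o(1)}$ queries.
\item Algorithms of polylogarithmic degree and bounded treewidth need $\widetilde\Omega(n^2e^{-O(k^2/n)})$ queries.
\end{itemize}
For every $k=\Theta(\sqrt{n\log n})$, an algorithm in both classes succeeds with $\widetilde O(n^{3/2})$ queries (Proposition~\ref{prop:ldupper}). So in this model the query exponent jumps, and it does so exactly at the scale $\sqrt{n\log n}$.

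We do not prove these lower bounds for all polynomial time algorithms. Remark~\ref{rem:barrier} gives an obstacle to deriving such a result from the Planted Clique Conjecture.

\subsection{Open problems}

\begin{enumerate}
\item Does a standard hardness assumption rule out every $O(n^{2-\delta})$ time algorithm for $k=o(\sqrt{n\log n})$?
\item What is the best exponent of the running time at $k=\sqrt{cn\ln n}$ for small $c$? Theorem~\ref{thm:window}(b) shows that it can be less than $2-c$.
\end{enumerate}

\section{Related work}

Ku\v{c}era \cite{Kuc95} observed that degrees reveal cliques of size $C\sqrt{n\log n}$. Alon, Krivelevich and Sudakov \cite{AKS98} reached $\Omega(\sqrt n)$. They also showed how to enlarge a clique, relative to the graph, by passing to the common neighbourhood of a few of its vertices. We use that idea throughout. Linear and nearly linear time algorithms appear in \cite{FR10,DGP14,DM15}. Kunisky and Mao \cite{KM26} obtain polynomial time algorithms at $k=\Theta(\sqrt n)$ from signed counts of graphs of bounded treewidth. This motivates our second lower bound.

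R\'acz and Schiffer \cite{RS20} showed that with unlimited computation, detection takes $\widetilde\Theta(n^2/k^2)$ queries and recovery takes $\widetilde\Theta(n^2/k^2+n)$. Other planted subgraphs are treated in \cite{HMP21,Hul26}. Under the Planted Clique Conjecture, \cite{MAC20} gives a lower bound of $n^{3-o(1)}/k^3$ for non-adaptive rectangular query patterns. Mardia, Verchand and Wein \cite{MVW24} prove the same exponent for non-adaptive low-degree algorithms when $k=n^{1/2+\Omega(1)}$. They also ask for a low-degree model that permits adaptivity. Our lower bounds concern smaller cliques, and we do not revisit the optimality of the term $(n/k)^3$.

Our treatment of adaptivity draws on the Fourier analysis of decision trees. Schramm and Steif \cite{SS10} bound Fourier weight by the probability that a variable is queried. Lemma~\ref{lem:matching} is a higher-order inequality in that spirit, which gains a factor for each edge of a matching. Lemma~\ref{lem:mart} is a crude $L^2$ form of the Fourier growth bounds of \cite{Tal20,SSW21}, proved by induction on derivatives much as in \cite{GTW21}.

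\section{Our techniques}

Let $K$ be the planted clique, and let $a_{uv}$ be $+1$ for an edge and $-1$ for a non-edge. Section~\ref{sec:notation} contains the remaining notation.

\subsection{Algorithms}

As in \cite{MAC20}, we first find a few clique vertices and then complete the clique.

\subsubsection{An $O((n/k)^3+n+k\log n)$ algorithm for large cliques}

About $1/p$ vertices must be tried before one of them lies in $K$. A sequential test in the style of Wald \cite{Wal45} discards a typical non-clique vertex after $O(p^{-2})$ queries. The first clique vertex therefore costs about $p^{-3}$. Restricting to its neighbourhood doubles the density of the clique, so the next vertex is eight times cheaper, and the costs form a geometric series.

\subsubsection{An $O(n^2e^{-k^2/n})$ algorithm for small cliques}

Following \cite{MAC20}, we filter a sample of $s$ vertices by degree and run the algorithm of \cite{FR10} on the survivors. That algorithm needs $k'^2/n'$ to be large, where $n'$ vertices survive and $k'$ of them lie in $K$. Suppose we keep the vertices whose degree is at least $z\ge\sqrt\lambda$ standard deviations above $n/2$. Then $k'^2/n'$ is about
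\[
sp^2\exp\big(z^2/2-(z-\sqrt\lambda)^2\big).
\]
This is largest at $z=2\sqrt\lambda$, twice the excess of a typical clique vertex. Although that filter discards most clique vertices, it lets us take $s=O(ne^{-\lambda})$.

\subsubsection{An $O((n/k)^3)$ query algorithm for $k=\Theta(\sqrt{n\log n})$}

Take a sample $U$ containing a constant number of clique vertices. For $S\subseteq U$, the sum $Z_S=\sum_{w\notin U}\prod_{u\in S}a_{uw}$ has mean about $k$ if $S\subseteq K$, and mean zero otherwise. A set of size $t$ supplies $2^t-1$ nearly uncorrelated tests of this kind, while there are only $|U|^t$ such sets. So a constant $t$ suffices. To save time, we test a set only after all its subsets have passed, as in the level-wise search of \cite{AS94}.

\subsection{Impossibility results}

Subscripts $0$ and $1$ refer to the null and planted distributions. Norms are taken under the null unless stated otherwise. For a set $H$ of vertex pairs, let $\chi_H=\prod_{uv\in H}a_{uv}$. We view $H$ as a graph with $|H|$ edges, $v(H)$ non-isolated vertices and matching number $\nu(H)$.

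\begin{definition}[Adaptive low-degree algorithm]\label{def:ld}
Consider a randomized algorithm of unlimited running time. It makes at most $Q$ adaptive queries to the adjacency matrix $A$ and outputs a real number $Y$ of finite variance. Write
\[
f(A)=\E[Y\mid A]=\sum_H\hat f(H)\chi_H(A).
\]
The algorithm has \emph{degree} at most $D$ if $|H|\le D$ whenever $\hat f(H)\ne0$. It has \emph{treewidth} at most $w$ if all such $H$ have treewidth at most $w$.
\end{definition}

This class contains the non-adaptive algorithms of \cite{MVW24}. It also contains every unbiased estimator of a low-degree polynomial, whether its queries come from random walks, importance sampling or exhaustive search.

We use the success criterion of \cite{MVW24}. The output $Y$ \emph{weakly separates} the two distributions if both of its standard deviations are $O(|\E_1Y-\E_0Y|)$ and this gap is nonzero. It \emph{strongly separates} them if both are $o(|\E_1Y-\E_0Y|)$.

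\begin{theorem}\label{thm:lower}
Fix $\delta,C>0$ and an integer $w\ge1$. There is $C'=C'(C,w)$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Let $k=o(\sqrt{n\log n})$. Every algorithm of degree at most $C\ln n$ with $Q\le n^{2-\delta}$ satisfies
\[
|\E_1Y-\E_0Y|\le n^{-\delta/8}\sqrt{\Var_0Y}.
\]
\item[(b)] Let $k$ be arbitrary. Every algorithm of degree at most $(\ln n)^C$ and treewidth at most $w$ with $Q\le n^2e^{-C'k^2/n}(\ln n)^{-C'}$ satisfies
\[
|\E_1Y-\E_0Y|\le\frac{\sqrt{\Var_0Y}}{\ln n}.
\]
\end{enumerate}
In particular, none of these algorithms achieves weak separation.
\end{theorem}

\subsubsection{What adaptive queries reveal about a symmetric polynomial}

Fix a deterministic algorithm making at most $Q\ge1$ queries, none of them repeated. Let $\Pi g$ be the conditional expectation of $g$, under the null, given its queries and their answers.

\begin{lemma}\label{lem:mart}
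Let $g=\sum_{|F|=\nu}c_F\chi_F$ be a polynomial in at most $n^2$ independent uniform signs, with every $|c_F|\le1$. Then $\|\Pi g\|_2\le(2e\sqrt Q\ln n)^\nu$.
\end{lemma}

\begin{proof}
Let $X_j(g)$ be the conditional expectation of $g$ after $j$ queries. It is the sum of the terms of $g$ whose variables have all been queried. Put $X^*(g)=\max_j|X_j(g)|$ and $q=2\ln n$. We prove by induction that $\|X^*(g)\|_q\le(eq\sqrt Q)^\nu$. The case $\nu=0$ is clear.

For $\nu\ge1$, the martingale $X_j(g)$ starts at zero. For a variable $\alpha$, let $\partial_\alpha g=\sum_{F\ni\alpha}c_F\chi_{F\setminus\{\alpha\}}$. If the $j$th query is $\alpha$, the $j$th increment equals $a_\alpha X_{j-1}(\partial_\alpha g)$. Burkholder's inequality (Fact~\ref{fact:moments}) gives
\[
\|X^*(g)\|_q\le q\sqrt Q\,\big\|\max_\alpha X^*(\partial_\alpha g)\big\|_q
\le q\sqrt Q\,n^{2/q}\max_\alpha\|X^*(\partial_\alpha g)\|_q .
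\]
Since $n^{2/q}=e$, this closes the induction.
\end{proof}

Lemma~\ref{lem:mart} loses a factor $\sqrt Q$ per edge, which is too much for graphs whose edges share vertices. We therefore apply it only to a matching inside each monomial, and reveal the other edges for free.

\begin{lemma}\label{lem:matching}
Let $1\le\nu\le d\le D\le n/4$ and $\gamma=16\sqrt{DQ}\,(\ln n)/n$. Suppose $g$ is invariant under vertex permutations, and every $H$ with $\hat g(H)\ne0$ has exactly $d$ edges and contains a matching of size $\nu$. Then
\[
\|\Pi g\|_2^2\le4\cdot12^d\,\gamma^\nu\,\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Assume $g\ne0$. Sums over $H$ range over the support of $\hat g$. Let $N(H)\ge1$ be the number of $\nu$-matchings in $H$. For a set $W$ of pairs, define
\[
g_W=\sum_{\substack{F\subseteq W\\ F\text{ a $\nu$-matching}}}c_F\chi_F,
\qquad
c_F=\sum_{H:\,H\cap W=F}\frac{\hat g(H)}{N(H)}\chi_{H\setminus W}.
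\]
If $W$ is uniformly random, then $H\cap W$ is a $\nu$-matching with probability $N(H)2^{-d}$. Hence $g=2^d\,\E_Wg_W$. It suffices to prove, for each fixed $W$, that
\begin{equation}\label{eq:gW}
\|\Pi g_W\|_2\le2\cdot3^{d/2}\gamma^{\nu/2}\|g\|_2 .
\end{equation}

Each $c_F$ has degree at most $d$ and depends only on pairs outside $W$. Moreover,
\[
\|c_F\|_2^2\le\sum_{H\supseteq F}\frac{\hat g(H)^2}{N(H)}=:\theta^2 .
\]
By symmetry, $\theta$ is the same for all $\nu$-matchings $F$ of the complete graph. Their number is
\[
M_\nu=\frac{n(n-1)\cdots(n-2\nu+1)}{2^\nu\,\nu!}\ge\Big(\frac{n^2}{8\nu}\Big)^\nu,
\]
and summing over them gives $M_\nu\theta^2=\|g\|_2^2$.

For $\Lambda>0$, write $g_W=g'+g''$, where $g'$ has the coefficients $c_F\one[|c_F|\le\Lambda\theta]$. Given the entries outside $W$, the characters $\chi_F$ are orthonormal. Bonami's inequality (Fact~\ref{fact:moments}) therefore yields
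\[
\|\Pi g''\|_2^2\le\|g''\|_2^2\le\sum_F\frac{\E_0c_F^4}{\Lambda^2\theta^2}\le\frac{9^d}{\Lambda^2}\|g\|_2^2 .
\]
To bound $\Pi g'$, condition also on all entries outside $W$. By Jensen's inequality, this can only increase the norm of the conditional expectation. For each value of those entries, we are left with a $Q$-query algorithm on $W$ and a homogeneous polynomial of degree $\nu$ whose coefficients are bounded by $\Lambda\theta$. By Lemma~\ref{lem:mart} and $2e\sqrt8<16$,
\[
\|\Pi g'\|_2\le\Lambda\theta\,(2e\sqrt Q\ln n)^\nu\le\Lambda\gamma^\nu\|g\|_2 .
\]
Taking $\Lambda^2=3^d\gamma^{-\nu}$ proves \eqref{eq:gW}.
\end{proof}

\subsubsection{Lower bounds for detecting cliques of size $k=o(\sqrt{n\log n})$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $Q\ge1$. Let $D$ be the degree bound, and let $\cH$ be the family of nonempty graphs allowed by the degree bound and, in (b), the treewidth bound. The number $\mu_H=\E_1\chi_H$ is the probability that $K$ contains all vertices of $H$, so $0\le\mu_H\le p^{v(H)}$. Put $L=\sum_{H\in\cH}\mu_H\chi_H$. Then
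\[
\E_1Y-\E_0Y=\sum_{H\in\cH}\hat f(H)\mu_H=\E_0[(Y-\E_0Y)L].
\]
The output is determined by the coins and the answers. So in the last expression we may replace $L$ by $\Pi L$, where $\Pi$ is defined separately for each value of the coins.

Split $L$ into at most $D^2$ pieces according to $|H|$ and $\nu(H)$. Lemma~\ref{lem:matching} applies to each piece. By Cauchy--Schwarz,
\begin{equation}\label{eq:master}
(\E_1Y-\E_0Y)^2\le\Var_0Y\cdot4D^2\sum_{1\le\nu\le D}\gamma^\nu\Sigma_\nu,
\qquad
\Sigma_\nu=\sum_{H\in\cH:\ \nu(H)=\nu}12^{|H|}p^{2v(H)}.
\end{equation}
We bound $\Sigma_\nu$ using two observations. The endpoints of a maximum matching form a vertex cover $I$ of size $2\nu$. Also, $\sum_{J\subseteq[n]}p^{2|J|}=(1+p^2)^n\le e^\lambda$.

\textbf{Part (a).} Specify $H$ by the cover $I$, the edges inside $I$, and the neighbourhood in $I$ of each other vertex. For every $\xi>0$ this gives
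\begin{equation}\label{eq:count}
\sum_{H:\ \nu(H)=\nu}\xi^{|H|}p^{2v(H)}\le e^\lambda(1+\xi)^{2\nu^2}\exp\big(\lambda(1+\xi)^{2\nu}\big).
\end{equation}
Choose a constant $\nu_0$ such that $C\ln(12\nu)\le\delta\nu/8$ for all $\nu>\nu_0$.

For $\nu\le\nu_0$, take $\xi=12$. Since $\lambda=o(\log n)$, we get $\Sigma_\nu\le n^{o(1)}$.

For $\nu>\nu_0$, take $\xi=1/\nu$. On $\cH$ we have $12^{|H|}\le(12\nu)^D\xi^{|H|}$, so
\[
\Sigma_\nu\le(12\nu)^De^{2\nu+9\lambda}\le n^{(\delta/8+o(1))\nu},
\]
uniformly in $\nu$.

Now $\gamma\le n^{-\delta/2+o(1)}$. Thus $\gamma^\nu\Sigma_\nu\le n^{-\delta\nu/3}$ for every $\nu\ge1$ once $n$ is large. The factor multiplying $\Var_0Y$ in \eqref{eq:master} is at most $8D^2n^{-\delta/3}\le n^{-\delta/4}$.

\textbf{Part (b).} A graph of treewidth at most $w$ is $w$-degenerate. If it has $m$ vertices, it therefore has at most $wm$ edges and at most $2^wm$ nonempty cliques, each of size at most $w+1$.

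We use a contraction argument from kernelization (see \cite{GHO17}). Start with the empty graph $\Gamma$ on $I$. While some unmarked vertex outside $I$ has two $H$-neighbours that are non-adjacent in $\Gamma$, join those two in $\Gamma$ and mark the vertex. The final $\Gamma$ is a minor of $H$, so it has treewidth at most $w$. Hence at most $2w\nu$ vertices are marked. Let $J$ consist of $I$ and the marked vertices, so that $|J|\le b:=2(w+1)\nu$. The neighbourhood of every vertex outside $J$ is either empty or one of the at most $2^{w+1}\nu$ nonempty cliques of $\Gamma$.

We now sum over these descriptions. The choices of $J$, weighted by $p^{2|J|}$, contribute at most $e^\lambda$. Given $J$, there are at most $2^b$ choices of $I$, and at most $b^{2wb}$ choices each of $\Gamma$ and $H[J]$. The edges of $H[J]$ carry weight at most $12^{wb}$. Each vertex outside $J$ contributes a factor of at most $1+24^{w+1}\nu p^2$. So for $\nu\le D$,
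\[
\Sigma_\nu\le e^\lambda(24b^4)^{wb}\exp(24^{w+1}\nu\lambda)\le(2De^\lambda)^{c_w\nu},
\]
where $c_w$ depends only on $w$. For large enough $C'$, the bound on $Q$ gives
\[
\gamma\,(2De^\lambda)^{c_w}\le\frac1{8D^2\ln^2n}.
\]
Summing the geometric series in \eqref{eq:master} finishes the proof.
\end{proof}

\subsubsection{The lower bound stops at $k=\Theta(\sqrt{n\log n})$}

Like the upper bound of \cite{MVW24}, the next result replaces a threshold test by a polynomial.

\begin{proposition}\label{prop:ldupper}
If $k=\Theta(\sqrt{n\log n})$, then a non-adaptive algorithm of degree $O(\log n)$ and treewidth $O(1)$ achieves strong separation with $\widetilde O(n^{3/2})$ queries.
\end{proposition}

\begin{proof}
Say $\lambda\ge c\ln n$. We treat both distributions together, with $K=\emptyset$ under the null, and take norms under the distribution in question. Read the rows of a fixed set $U$ of $\lceil(\ln n)/p\rceil$ vertices. Let $t$ be a large constant and $\ell=\lceil t\ln n\rceil$. For each $t$-set $T\subseteq U$, put
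\[
y_T=\frac1{k\binom t2}\sum_{S\subset T,\ |S|=t-2}Z_S .
\]
Define $\tilde y_T$ in the same way from the centred sums $\widetilde Z_S$ of \eqref{eq:Z}. If $T\not\subseteq K$, at most a $2/t$ fraction of these sets $S$ lie in $K$. Hence
\[
\Delta:=\big|y_T-\one[T\subseteq K]\big|\le\frac2t+\frac{|K\cap U|}{k}+|\tilde y_T| .
\]
Given $K$, the variable $\tilde y_T$ is a sum of independent centred terms, one for each vertex outside $U$. They are bounded by $1/k$ and have total variance at most $1/(\lambda\binom t2)+1/k$. Bernstein's inequality gives $\|\tilde y_T\|_{4\ell}\le C_0/\sqrt{ct}+o(1)$ with $C_0$ absolute. Also $\E\,2^{|K\cap U|}\le e^{p|U|}$, so $|K\cap U|$ has $L^{4\ell}$ norm $O(\log n)$. We can therefore choose $t$ so that $\|\Delta\|_{4\ell}\le1/20$.

Let $\phi(y)=\sum_{j=\ell}^{2\ell}\binom{2\ell}{j}y^j(1-y)^{2\ell-j}$. Bounding the terms of $\phi$, or of $1-\phi$, gives
\[
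\big|\phi(y_T)-\one[T\subseteq K]\big|\le(4\Delta+4\Delta^2)^\ell .
\]
The right side has $L^2$ norm at most $0.21^\ell\le n^{-t}$. So $Y=\sum_T\phi(y_T)$ is within $o(1)$ of $\binom{|K\cap U|}{t}$ in $L^2$. Under the null this binomial coefficient is zero. Under the planted distribution, its ratio to $(\ln n)^t/t!$ tends to $1$ in $L^2$. This is strong separation. Every monomial of $Y$ has at most $2\ell t$ edges and a vertex cover of size $t$, hence treewidth at most $t$.
\end{proof}

\begin{remark}\label{rem:barrier}
For $\sqrt n\le k\le\sqrt{n\ln n}$, recovery is possible with $\widetilde O(n^{3/2})$ queries in time $n^{O(\log\log n)}$. Take $U$ as above and $t=\lceil3\log_2\ln n\rceil$, and find the $t$-subset of $U$ with the most common neighbours outside $U$. With high probability $U$ contains $t$ clique vertices. Given $K$, the expected count for a subset of $K$ exceeds that for any other set by at least $(\frac12-o(1))k$. Each count has variance at most $2^{-t}n+k$, so by Bernstein's inequality it deviates by $k/5$ with probability $e^{-\Omega(\ln^3n)}$. A union bound shows that the maximizer lies in $K$, and Lemma~\ref{lem:complete} completes it.

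Now suppose the query bound $n^{2-o(1)}$ were derived from the Planted Clique Conjecture by a polynomial time reduction that uses the query algorithm as a black box. Plugging in this algorithm would detect cliques of size $n^{1/2-\Omega(1)}$ in time $n^{O(\log\log n)}$. The best known time is $n^{\Theta(\log n)}$.
\end{remark}

\section{Notation and Technical Definitions}\label{sec:notation}

The null distribution is $G(n,\frac12)$ on $V=[n]$. The planted distribution $G(n,\frac12,k)$ adds all edges inside a uniformly random $k$-set $K$. Recovery means outputting $K$ exactly. We set $a_{vv}=0$. A \emph{sign} is a uniform $\pm1$ variable, and the signs in a sum are independent. We assume $n$ is large, and ``with high probability'' means with probability $1-o(1)$. Implicit constants may depend on fixed parameters such as $\eta$.

For $T\subseteq V$, let $P(T)$ be the set of vertices outside $T$ that are adjacent to all of $T$. Given a sample $U\subseteq V$, write $R=V\setminus U$ and $k_R=|K\cap R|$. For nonempty $S\subseteq U$, define
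\begin{equation}\label{eq:Z}
Z_S=\sum_{w\in R}\prod_{u\in S}a_{uw},\qquad \widetilde Z_S=Z_S-k_R\one[S\subseteq K].
\end{equation}
We abbreviate $Z_{\{u\}}$ to $Z_u$.

\subsection{Model of Computation}

We use the model of \cite{MAC20}. Reading an entry of the adjacency matrix, sampling a vertex from a list, and operating on an $O(\log n)$-bit word each take unit time. The algorithms are given $k$. When we bound an expected cost, the algorithm is stopped at a large constant multiple of that bound. By Markov's inequality, this adds an arbitrarily small constant to its failure probability.

\section{Algorithms}

\subsection{Clique Completion}

\begin{alg}[\textsc{Double-And-Complete}]\label{alg:complete}
Given $T\subseteq V$, compute $P=P(T)$. Run the following phase $\lceil8\ln n\rceil$ times, and then return $T\cup P$.
\begin{enumerate}
\item Set $\beta=k/|P|$.
\item Draw $v\in P$ uniformly. For $i=1,\dots,\lceil\ln n\rceil$, average $a_{vw}$ over $\lceil48i/\beta^2\rceil$ fresh uniform samples $w\in P$. As soon as an average is below $\beta/2$, reject $v$ and restart this step.
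\item Add $v$ to $T$. Delete $v$ and its non-neighbours from $P$.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:complete}
Fix $\eta>0$. Let $k\ge\sqrt n$, and let the integer $0\le t\le\ln n$ satisfy $2^t\lambda\ge600(t+1)\ln n$. With high probability the graph has the following property. Started from any $t$-subset of $K$, Algorithm~\ref{alg:complete} returns $K$ with probability at least $1-\eta$ in time $O(p^{-3}+(t+1)n+k\log n)$.
\end{lemma}

\begin{proof}
We first show that, with high probability, the following hold for all $T\subseteq K$ of size $j\in[t,10\ln n]$.
\begin{enumerate}
\item[(i)] $|P(T)|\le2(n2^{-j}+k)$.
\item[(ii)] For $v\in P(T)$, the sum $\sum_{w\in P(T)}a_{vw}$ is at least $3k/4$ if $v\in K$, and at most $k/4$ otherwise.
\item[(iii)] Every vertex outside $K$ has at least $2k/5$ non-neighbours in $K$.
\end{enumerate}
Fix $K$ and $T$. The size $X$ of $P(T)\setminus K$ is binomial with mean at most $\mu=n2^{-j}$. Since $\E\,2^X\le e^\mu$, we have $\Prob(X\ge2\mu+k)\le2^{-k}$, which handles (i).

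Next condition on a value of $P(T)$ satisfying (i). This exposes no pair inside $P(T)$. The sum in (ii) consists of at most $|P(T)|$ signs, plus $k-j-1$ if $v\in K$. The signs deviate by $k/5$ in the harmful direction with probability at most
\[
\exp\Big(-\frac{k^2}{100(n2^{-j}+k)}\Big)\le\exp\Big(-\frac{\min(2^j\lambda,k)}{200}\Big)\le n^{-3(j+1)}.
\]
Here we used that $2^j/(j+1)$ is nondecreasing on the nonnegative integers. For each vertex, (iii) fails with probability at most $e^{-k/50}$. A union bound over $j$, $T$ and $v$ proves all three properties. Fix such a graph. Only the coins of the algorithm remain random.

\textbf{Correctness analysis:} Consider a phase that starts with $T\subseteq K$. By (ii) and Hoeffding's inequality, the $i$th average falls on the wrong side of $\beta/2$ with probability at most $e^{-48i/32}\le4^{-i}$. So a clique vertex, once drawn, is accepted with probability at least $2/3$. A non-clique vertex passes the first $i$ tests with probability at most $4^{-i(i+1)/2}$. Hence the phase accepts a non-clique vertex with probability $n^{-\omega(1)}$.

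The acceptance probabilities of the vertices in $P$ sum to at most $k+1$. Thus each vertex of $K\setminus T$ is the one selected with probability at least $2/(3(k+1))$. By (iii), any given vertex of $P\setminus K$ is then deleted with probability at least $1/4$. The probability that $T$ stays inside $K$ and some non-clique vertex survives all phases is at most $n(3/4)^{8\ln n}\le1/n$. While $T\subseteq K$, we also have $K\subseteq T\cup P$. So the output is $K$ with high probability.

\textbf{Runtime analysis:} It suffices to count phases that start with $T\subseteq K$. In such a phase $\beta\le2$, and a draw hits $K$ with probability between $\beta/2$ and $\beta$. Each draw therefore ends the phase with probability at least $\beta/3$, and has expected cost $O(\beta^{-2}+\beta^{-1}\ln^2n)$. Step 2 has expected cost $O(\beta^{-3}+\beta^{-2}\ln^2n)$.

By (i), $\beta^{-1}\le2(2^{-j}/p+1)$ when $|T|=j$. Summing over the phases gives
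\[
O(p^{-3}+p^{-2}\ln^2n+\ln^3n)=O(p^{-3}+\ln^6n).
\]
Computing the initial $P$ costs $O((t+1)n)$. By (i), all its updates together cost $O(n+k\log n)$.
\end{proof}

\subsection{An $O(n^2e^{-k^2/n})$ algorithm for $C\sqrt n\le k\le\sqrt{0.3\,n\ln n}$}

\begin{alg}[\textsc{Filter-At-Twice-The-Mean}]\label{alg:filter}
The parameters are constants $r$ and $M$.
\begin{enumerate}
\item Let $U$ be the union of fixed disjoint sets $U_1,\dots,U_r$, each of size $s=\lceil Mne^{-\lambda}\rceil$.
\item For each $i$, compute $S_i=\{u\in U_i:Z_u\ge2k\}$. Run the algorithm of Fact~\ref{fact:FR} on a random relabelling of $G[S_i]$.
\item Among the outputs that are cliques, take a largest one. Run Algorithm~\ref{alg:complete} on $\lfloor\ln n\rfloor$ of its vertices.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:filter}
For every $\eta>0$ there are $r,M,C$ such that, if $C^2\le\lambda\le0.3\ln n$, Algorithm~\ref{alg:filter} returns $K$ with probability at least $1-\eta$ in time $O(n^2e^{-\lambda})$.
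\end{lemma}

\begin{proof}
\textbf{Runtime analysis:} Filtering, solving the smaller instances and checking the outputs take time $O(rsn)$. Completion takes time $O(n^{3/2})$, and $n^2e^{-\lambda}\ge n^{1.7}$.

\textbf{Correctness analysis:} Choose $r$ with $3^{-r}\le\eta/3$, and set $M=500c_{\rm FR}^2$. Put $y=rs/n$. Choose $C\ge10$ so large that $\lambda y\le2rM\lambda e^{-\lambda}\le1/10$.

Since $ps=\Omega(n^{0.2})$, with high probability $|K\cap U_i|=(1+o(1))ps$ for all $i$. Condition on such a $K$. Then $k_R\ge k(1-2y)$, and different vertices pass the filter independently.

A clique vertex passes when a sum of $m=|R|-k_R$ signs is at least $2k-k_R$. We have
\[
\frac{(2k-k_R)^2}{m}\le\lambda\frac{(1+2y)^2}{1-y-p}\le\lambda(1+6y+2p)\le\lambda+1 .
\]
By Fact~\ref{fact:tails}, it passes with probability $\pi\ge e^{-\lambda/2}/(10\sqrt\lambda)$. Put $N=ne^{-3\lambda}\ge n^{0.1}$ and $\bar k=ps\pi\ge M\sqrt N/10$. With high probability, $k_i:=|K\cap S_i|=(1+o(1))\bar k$ for all $i$.

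A non-clique vertex passes with probability at most $e^{-2\lambda}$. So $|S_i\setminus K|$ has mean at most $2MN$, and with high probability it is at most $4MN\le400\bar k^2/M$. It follows that $|S_i|\le(400/M+o(1))k_i^2$, and hence $k_i\ge c_{\rm FR}\sqrt{|S_i|}$.

The filter reads no pair inside $U$. Given its outcome, the relabelled graphs are independent samples of $G(|S_i|,\frac12,k_i)$. With probability at least $1-3^{-r}$, some run returns $K\cap S_i$. The clique chosen in Step 3 then has size at least $(1-o(1))\bar k$.

With high probability, for every $i$, the set $S_i\setminus K$ contains no clique of size $3\log_2n$, and each of its vertices has at most $0.6k_i$ neighbours in $K\cap S_i$. Any clique of $G[S_i]$ not contained in $K$ then has size at most $0.6k_i+3\log_2n$. So the chosen clique lies in $K$. Lemma~\ref{lem:complete}, with failure probability $\eta/3$, finishes the proof.
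\end{proof}

\subsection{A level-wise algorithm for $k=\Theta(\sqrt{n\log n})$}

In this section $c_0\ln n\le\lambda\le600\ln n$ for a constant $c_0>0$. Fix an integer $t$ with
\begin{equation}\label{eq:t}
c_0(2^{t-1}-t)\ge600(t+1).
\end{equation}
For constants $x\in[0,1)$, $\zeta\in(0,\frac12]$ and $M\ge1$, set
\[
z=x\sqrt{\ln n},\qquad s=\Big\lceil\frac{M(1+z)e^{z^2/2}}{p}\Big\rceil,\qquad
\tau_1=k+z\sqrt n,\qquad \tau_2=(1-\zeta)k .
\]
Note that $s=n^{(1+x^2)/2+o(1)}$. The \emph{checkpoints} are the numbers $m_i=\lceil48i/p^2\rceil$, $i\ge1$, that are at most $n-s$.

\begin{alg}[\textsc{Level-Wise-Search}]\label{alg:level}
Let $U$ consist of the first $s$ vertices.
\begin{enumerate}
\item For each $u\in U$, read and store the entries $a_{uw}$, $w\in R$, in order. Abandon $u$ if at some checkpoint the first $m_i$ entries sum to less than $pm_i/2$. Let $\cL_1$ consist of the sets $\{u\}$ such that $u$ is not abandoned and $Z_u\ge\tau_1$.
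\item For $\ell=2,\dots,t$, call an $\ell$-subset of $U$ a \emph{candidate} if all its $(\ell-1)$-subsets lie in $\cL_{\ell-1}$. Let $\cL_\ell$ consist of the candidates $S$ with $Z_S\ge\tau_2$.
\item Run Algorithm~\ref{alg:complete} on any member of $\cL_t$.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:level}
Put $B=se^{-\tau_1^2/2n}$ and $\rho=e^{-\tau_2^2/2n}$. For every $\eta>0$ and large enough $M$, Algorithm~\ref{alg:level} returns $K$ with probability at least $1-\eta$. It makes $O(s/p^2)$ queries and runs in time
\[
O\Big(\frac s{p^2}+n(1+z)^t\sum_{i=2}^tB^i\rho^{2^i-i-2}\Big).
\]
\end{lemma}

\begin{proof}
The variance of a hypergeometric variable is at most its mean. By Chebyshev's inequality, with probability at least $1-4/M-o(1)$ we have $ps/2\le|K\cap U|\le2ps$, and at every checkpoint the first $m_i$ vertices of $R$ include at least $3pm_i/4$ clique vertices. Condition on such a $K$. Put $h=2pse^{-z^2/2}$, so that $1\le h=O(1+z)$.

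\textbf{Correctness analysis:}

\textbf{Step 1: $\cL_1$ contains $t$ clique vertices.} A vertex $u\in K\cap U$ is abandoned with probability at most $\sum_ie^{-p^2m_i/32}\le1/3$.

The event $Z_u\ge\tau_1$ asks a sum of $|R|-k_R$ signs to reach $z\sqrt n+|K\cap U|$. This is at most $z+n^{-\Omega(1)}$ standard deviations. By Fact~\ref{fact:tails}, the event has probability at least $e^{-z^2/2}/(4(1+z))$.

This event and the event that $u$ is not abandoned are both increasing in the row of $u$. By Harris's inequality, $\{u\}\in\cL_1$ with probability at least $e^{-z^2/2}/(6(1+z))$. The rows are independent, so the number of clique vertices in $\cL_1$ is binomial with mean at least $M/12$. For large $M$, it is at least $t$ with probability at least $1-\eta/4$.

\textbf{Step 2: sets of these vertices pass every test.} Let $S\subseteq K\cap U$ with $2\le|S|\le t$. Suppose all its singletons lie in $\cL_1$ but $Z_S<\tau_2$. Then $\widetilde Z_u\ge z\sqrt n$ for all $u\in S$, and $-\widetilde Z_S\ge\zeta k/2$. By Lemma~\ref{lem:joint}, the expected number of such $S$ is $O(h^te^{-\zeta^2\lambda/8})=o(1)$. Together with Step 1, this shows that $\cL_t$ is nonempty.

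\textbf{Step 3: every member of $\cL_t$ lies in $K$.} A $t$-set not contained in $K$ has at least $2^{t-1}-t$ subsets of size at least two that are not contained in $K$. For it to reach $\cL_t$, each of these must satisfy $\widetilde Z_S\ge\tau_2$. Since $\rho\le n^{-c_0/8}$, Lemma~\ref{lem:joint} and \eqref{eq:t} bound the expected number of such members by $2n^t\rho^{2^{t-1}-t}=o(1)$.

By \eqref{eq:t}, Lemma~\ref{lem:complete} applies to the chosen set, and the algorithm returns $K$.

\textbf{Runtime analysis:} A non-clique vertex passes the $i$th checkpoint with probability at most $e^{-p^2m_i/8}\le e^{-6i}$. Its expected cost is therefore $O(p^{-2})$. The clique vertices together cost $O(psn)=O(s/p^2)$. So building $\cL_1$ has expected cost $O(s/p^2)$. The later levels use only stored entries. Completion costs $O(p^{-3})=O(s/p^2)$. This proves the query bound.

Testing a candidate takes time $O(n)$. Using sorted lists, all candidates extending a given member of $\cL_{\ell-1}$ can be found in time $O(s\log n)=O(n)$. For members of $\cL_1$ we charge this to the reading of their rows. It remains to count the candidates.

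Consider a candidate with $i$ vertices outside $K$ and $j$ inside. All its singletons have passed their tests. If $i\ge1$, so have its
\[
N_{ij}=2^j(2^i-1)-i-1
\]
proper subsets of size at least two that are not contained in $K$. Set $N_{0j}=0$. By Lemma~\ref{lem:joint}, the expected number of candidates of this type is at most
\[
2\,(2ps)^je^{-jz^2/2}\cdot s^ie^{-i\tau_1^2/2n}\cdot\rho^{N_{ij}}=2h^jB^i\rho^{N_{ij}}.
\]
For $i\ge2$ we have $N_{ij}\ge2^i-i-2$. The types with $i\le1$ contribute $O(h^t(1+B^2))$. Since $nh^t=O(s/p^2)$, the time bound follows.
\end{proof}

\subsection{Proofs of the algorithmic theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda\le0.3\ln n$, use Lemma~\ref{lem:filter}. For $\lambda\ge600\ln n$, use Lemma~\ref{lem:complete} with $T=\emptyset$.

In between, use Lemma~\ref{lem:level} with $c_0=0.3$, $x=0$ and $\zeta=0.01$. Then $s=O(1/p)$, $B=O(e^{-\lambda/2}/p)$ and $\rho\le e^{-0.49\lambda}$. The ratio of consecutive terms in the sum is
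\[
B\rho^{2^i-1}\le B\rho^3=O(\sqrt n\,e^{-1.97\lambda})=o(1).
\]
So the running time is $O(p^{-3}+nB^2)=O(p^{-3}+n^2e^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
For (a), use Lemma~\ref{lem:complete} with $T=\emptyset$ if $\lambda\ge600\ln n$. Otherwise use Lemma~\ref{lem:level} with $c_0=c$ and $x=0$. The time is polynomial because $t$ is a constant.

For (b), use Lemma~\ref{lem:level} with $c_0=c/2$. Here
\[
s/p^2=n^{1+(1+x^2)/2+o(1)},\qquad B=n^{(1-c)/2-x\sqrt c+o(1)},\qquad \rho=n^{-(1-\zeta)^2c/2+o(1)}.
\]
Since $t$ does not depend on $\zeta$, a small enough $\zeta$ gives time $O(n^{1+\sigma+\epsilon})$.
\end{proof}

\section{Auxiliary Lemmas}

We first record the published results used above.

\begin{fact}[Hoeffding; {\cite[Chapter VII]{Fel68}}]\label{fact:tails}
A sum of $m$ independent variables in $[-1,1]$ exceeds its mean by $y\ge0$ with probability at most $e^{-y^2/2m}$. For large $m$ and $0\le z\le m^{1/7}$, a sum of $m$ signs is at least $z\sqrt m$ with probability at least $e^{-z^2/2}/(3(1+z))$.
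\end{fact}

The second bound holds because in this range the binomial tail is asymptotic to the Gaussian tail, which is at least $e^{-z^2/2}/(\sqrt{2\pi}(1+z))$.

\begin{fact}\label{fact:moments}
\emph{(Bonami; see \cite[Chapter 9]{OD14}.)} A polynomial $g$ of degree at most $d$ in independent signs satisfies $\E g^4\le9^d(\E g^2)^2$.

\emph{(Burkholder \cite{Bur88}, with Doob's inequality.)} For $q\ge2$, a martingale with $X_0=0$ satisfies
\[
\big\|\max_j|X_j|\big\|_q\le q\,\Big\|\Big(\sum_j(X_j-X_{j-1})^2\Big)^{1/2}\Big\|_q .
\]
\end{fact}

\begin{fact}[Feige and Ron \cite{FR10}]\label{fact:FR}
There are a constant $c_{\rm FR}$ and an $O(m^2)$ time algorithm that, for large $m$ and $\kappa\ge c_{\rm FR}\sqrt m$, recovers the planted clique of $G(m,\frac12,\kappa)$ with probability at least $2/3$. The algorithm is not given $\kappa$.
\end{fact}

The last lemma says that a bounded number of the sums \eqref{eq:Z} obey the same joint tail bound as independent sums.

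\begin{lemma}\label{lem:joint}
Let $k=O(\sqrt{n\log n})$, and fix $K$ and $U$. Let $\mathcal F$ be a family of $O(1)$ distinct nonempty subsets of $U$. For $S\in\mathcal F$, let $\epsilon_S\in\{\pm1\}$ and $0\le y_S=O(\sqrt{n\log n})$. Then
\[
\Prob\big(\epsilon_S\widetilde Z_S\ge y_S\text{ for all }S\in\mathcal F\big)\le2\exp\Big(-\sum_{S\in\mathcal F}\frac{y_S^2}{2n}\Big).
\]
\end{lemma}

\begin{proof}
For $w\in R$, put
\[
X_w=\sum_{S\in\mathcal F}\frac{\epsilon_Sy_S}{n}\Big(\prod_{u\in S}a_{uw}-\one[S\cup\{w\}\subseteq K]\Big).
\]
These variables are independent, centred, and bounded by some $b=O(\sqrt{(\log n)/n})$. For $w\notin K$ the products are orthonormal, so $\E X_w^2=\sum_Sy_S^2/n^2$. Using $\ln\E e^{X_w}\le\frac12\E X_w^2+O(b^3)$, we obtain
\[
\ln\E\exp\Big(\sum_wX_w\Big)\le\sum_S\frac{y_S^2}{2n}+O(kb^2+nb^3)=\sum_S\frac{y_S^2}{2n}+o(1).
\]
On the event in question, $\sum_wX_w\ge\sum_Sy_S^2/n$. Markov's inequality gives the claim.
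\end{proof}

\end{document}
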